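\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{que}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathcal P}
\newcommand{\A}{\mathcal A}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\out}{\operatorname{Out}}
\newcommand{\aut}{\operatorname{Aut}}

\begin{document}

\title{Quasi-isometric rigidity of right-angled Artin groups of type II}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
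Huang proved that a right-angled Artin group (RAAG) which is quasi-isometric to a RAAG of type II is commensurable with it. We determine exactly when this remains true with an arbitrary finitely generated group in place of the first RAAG. It does if and only if the defining graph has no induced $4$-cycle and a certain simplicial complex on each vertex link is chordal. Groups of type II may have partial conjugations and adjacent transvections, and the second condition is an obstruction that does not occur when the outer automorphism group is finite. As an application, we list all quasi-isometrically rigid RAAGs of dimension at most two.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}
Let $G(\Ga)$ be the right-angled Artin group (RAAG) of a finite simplicial graph $\Ga$. Two groups are \emph{commensurable} if they have isomorphic subgroups of finite index. A finitely generated group is \emph{quasi-isometrically rigid} if every finitely generated group quasi-isometric to it is commensurable with it.

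RAAGs with finite outer automorphism group were classified up to quasi-isometry by Huang \cite{Hua17}, following Bestvina, Kleiner and Sageev \cite{BKS}. In \cite{Hua25} Huang treated a larger class. A graph is of \emph{type II} if it is connected and no set $lk(v)\cap lk(w)$ with $v\ne w$ separates it. The group $\out(G(\Ga))$ may then contain partial conjugations and adjacent transvections.

\begin{thm}[{\cite[Theorem 1.6]{Hua25}}]\label{huang}
If $\Ga$ is of type II, then every RAAG quasi-isometric to $G(\Ga)$ is commensurable with $G(\Ga)$.
\end{thm}

This compares $G(\Ga)$ only with other RAAGs. Huang asked which RAAGs are quasi-isometrically rigid \cite[Question 1.1]{Hua18}. He showed that $G(\Ga)$ is not rigid if $\Ga$ contains a \emph{square}, that is, an induced $4$-cycle \cite[Theorem 1.3]{Hua18}. Using work of Huang and Kleiner \cite{HK}, he showed that $G(\Ga)$ is rigid if $\Ga$ has no square, $\out(G(\Ga))$ is finite, and no nontrivial automorphism of $\Ga$ fixes a closed star pointwise \cite[Theorem 1.2]{Hua18}. Finiteness of $\out(G(\Ga))$ is needed at the start of that argument, to turn a quasi-action into an action on a right-angled building. A partial conjugation does not act on this building.

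\subsection{Main results and open questions}
For a set $\Om$ of vertices, let $\Om^\circ$ be the set of those vertices of $\Om$ which are not adjacent to all the other vertices of $\Om$. For a component $C$ of $\Ga\setminus St(v)$, let $\partial C$ be the set of vertices of $lk(v)$ with a neighbour in $C$.

\begin{definition}\label{def:L}
Let $L_v$ be the simplicial complex on the vertex set of $lk(v)$ in which $\Om$ spans a simplex if and only if $\Om$ is a clique of $\Ga$, or $\Om^\circ\subset\partial C$ for some component $C$ of $\Ga\setminus St(v)$. We call $L_v$ \emph{chordal} if it is flag and its $1$-skeleton has no induced cycle of length at least $4$.
\end{definition}

Our main theorem gives the exact range in which Theorem \ref{huang} extends to all finitely generated groups.

\begin{thm}[=Theorems \ref{sufficient} and \ref{necessary}]\label{main}
Let $\Ga$ be of type II. Then $G(\Ga)$ is quasi-isometrically rigid if and only if $\Ga$ has no square and $L_v$ is chordal for every vertex $v$.
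\end{thm}

\begin{example}
The two model graphs of \cite{Hua25} define rigid groups. They are a pentagon and a hexagon glued along a closed star, and a pentagon and a triangle glued along an edge.

Now take the complete graph on $v,a,b,c$, and subdivide each of the edges $ab$, $bc$, $ca$ into three edges. This graph is of type II and has girth $5$. The complex $L_v$ is the boundary of a triangle, so the group is not rigid, although Theorem \ref{huang} applies to it.

If $\out(G(\Ga))$ is finite, then $\Ga$ is of type II and each $L_v$ is a simplex, so the condition on $L_v$ is automatic.
\end{example}

In dimension two we answer Huang's question with no further hypothesis.

\begin{thm}[proved in Section \ref{sec:dim2}]\label{dim2}
Suppose $\Ga$ has no triangle. Then $G(\Ga)$ is quasi-isometrically rigid if and only if one of the following holds.
\begin{enumerate}
\item Every component of $\Ga$ is a tree of diameter at most $2$.
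\item $\Ga$ is $2$-connected of girth at least $5$, and every $L_v$ is chordal.
\end{enumerate}
\end{thm}

The proof also describes the groups quasi-isometric to $G(\Ga)$ when rigidity fails. Write $G_m(\Ga)$ for the graph product of copies of $\Z/m$ over $\Ga$, and $\P_m(\Ga)$ for its extension graph. A graph is \emph{centerless} if no vertex is adjacent to all the others.

\begin{thm}[=Propositions \ref{quotient} and \ref{standard}]\label{structure}
Let $\Ga$ be centerless of type II, and let $H$ be a finitely generated group quasi-isometric to $G(\Ga)$. Then there are a full subgraph $\Ga_0\subset\Ga$, an integer $m$ and an exact sequence
\[1\to G(\P_m(\Ga_0))\to H\to K\to 1\]
in which $K$ is quasi-isometric to $G_m(\Ga_0)$. If $\Ga$ has no square, then $K$ is commensurable with the hyperbolic group $G_m(\Ga_0)$.
\end{thm}

We do not classify all rigid RAAGs. Outside type II the conditions of Theorem \ref{main} are not sufficient. They hold for the path with four vertices, and for the graph of $F_2\times\Z^2$, and neither group is rigid \cite{BN,CKZ,LM}.

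\begin{que}
Which graphs that contain triangles and are not of type II define quasi-isometrically rigid RAAGs?
\end{que}

\subsection{Comments on the proof}
A group $H$ quasi-isometric to $G(\Ga)$ acts on the extension graph $\P(\Ga)$. For each vertex $v$ of $\P(\Ga)$ we find an element $\gamma_v\in H$ which behaves like a power of a standard generator. These elements generate a normal RAAG $R$. If $\Ga$ has no square, then $K=H/R$ is hyperbolic and cubulated. Agol's theorem then lets us remove the finite holonomy that prevents $K$ from acting on a building, and Shepherd's commensurability theorem \cite{She} identifies $K$.

It remains to split the extension. The obstruction at $v$ is a relative Euler class, and it vanishes when $L_v$ is chordal. When $L_v$ is not chordal, we realize a nonzero obstruction by means of a quasimorphism.

Branches, tiers, their permutations and prime RAAGs come from \cite{Hua25}. Removing holonomy by separability is due to Haglund \cite{Hag}, and Huang \cite{Hua18} already reaches a hyperbolic complex by collapsing tori. Passing to $H/R$ is analogous to Dehn filling Dehn twists \cite{DHS}, and Proposition \ref{rotation} is close in spirit to results in \cite{CMM,Gen}. Section \ref{sec:twisted} uses Gersten's observation on central extensions \cite{Ger}, and an elementary version of the induced quasimorphisms of Hull and Osin \cite{HO}.

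\subsection{Organization of the paper}
Section \ref{sec:prelim} contains preliminaries, and Section \ref{sec:comb} the combinatorial tools. Theorem \ref{structure} is proved in Section \ref{sec:quotient}. The two directions of Theorem \ref{main} are proved in Sections \ref{sec:untwist} and \ref{sec:twisted}, and Theorem \ref{dim2} in Section \ref{sec:dim2}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Branches and stacks}
The graph $\Ga$ is always finite, but other graphs may be infinite. We identify sets of vertices with full subgraphs. We write $\Om^\perp$ for the set of vertices adjacent to every vertex of $\Om$, and $H_x$ for the stabilizer of $x$ in a group $H$.

A \emph{$v$-branch} of a graph $\La$ is a component $B$ of $\La\setminus St(v)$. For $w\neq v$, the set $lk(v)\cap lk(w)$ separates $\La$ exactly when it contains $\partial B$ for some $v$-branch $B$. So a connected graph is of type II if and only if $(\partial B)^\perp=\{v\}$ for every $v$ and every $v$-branch $B$. In that case $B$ determines $v$, which we call its \emph{center}. If moreover $\La$ is centerless, then distinct vertices have distinct stars. A \emph{stack} is the set of all branches with a given boundary.

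\begin{lem}\label{nest}
Let $\La$ be of type II and let $B$ be a $v$-branch.
\begin{enumerate}
\item If $w\notin St(v)\cup B$, then $B$ lies in the $w$-branch containing $v$.
\item If $w\in lk(v)\setminus\partial B$, then all members of the stack of $B$ lie in one $w$-branch.
\item If $w\in B$, then the $w$-branch containing $v$ contains $\La\setminus(B\cup\partial B)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) and (2), the branches in question miss $St(w)$, and some $s\in\partial B$ lies outside $St(w)$. This vertex is adjacent to $v$ and to each member of the stack. For (3), note that $St(w)\subset B\cup\partial B$, and apply (1) to the other $v$-branches.
\end{proof}

\subsection{Extension graphs}
For $2\le m\le\infty$ let $G_m(\La)$ be the graph product of copies of $\Z/m$, where $\Z/\infty=\Z$. Conjugates of the subgroups $G_m(\Om)$, $\Om\subset\La$, are called \emph{parabolic}. We use the standard facts that the normalizer of $G_m(\Om)$ is $G_m(\Om\cup\Om^\perp)$, and that an intersection of two parabolic subgroups is parabolic \cite{AM}. A vertex is \emph{initial} (\emph{terminal}) for $g$ if some reduced word for $g$ begins (ends) with a power of it.

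The \emph{extension graph} $\P_m(\La)$ \cite{KK} has a vertex $gv$ for each conjugate $g\langle v\rangle g^{-1}$ of a vertex group, and its edges are the translates of the edges of $\La$. The subgraphs $g\La$ are the \emph{chambers}. Every finite clique lies in a chamber. We omit $m$ when $m=\infty$. For RAAGs on finite graphs, the next lemma is contained in \cite[Section 3.1]{Hua25}.

\begin{lem}\label{branches}
Let $\La$ be of type II and $v\in\La$.
\begin{enumerate}
\item If $v\notin g\La$, then $g\La\setminus St(v)$ lies in one $v$-branch of $\P_m(\La)$.
\item For each $v$-branch $C$ of $\La$, let $B_C$ be the $v$-branch of $\P_m(\La)$ containing it. The map $(C,gG_m(\partial C))\mapsto gB_C$, where $g\in G_m(St(v))$, is a well-defined bijection onto the set of $v$-branches of $\P_m(\La)$. The boundary $\partial B_C$ consists of the vertices whose groups lie in $G_m(\partial C)$.
\item $\P_m(\La)$ is of type II. The stabilizer of the stack of $B_C$ is $\langle v\rangle\times G_m(\partial C)$.
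\end{enumerate}
\end{lem}

\begin{proof}
Suppose $v\notin g\La$. Write $g=g_0g_1$, where $g_0\in G_m(St(v))$ and $g_1\neq 1$ has no initial vertex in $St(v)$. Let $t$ be initial for $g_1$. If $gu\in St(v)$ with $u\in\La$, then $u\in St(v)$ and $g_1\in G_m(St(u))$, so $u\in lk(v)\cap lk(t)$. No subset of $lk(v)\cap lk(t)$ separates $\La$, and (1) follows. Consecutive chambers along a reduced word for $g_1$ share a vertex outside $St(v)$. Hence every $v$-branch contains some $g_0C$.

The group $G_m(\La)$ splits as a star of groups, with central group $G_m(St(v))$, leaf groups $G_m(C\cup\partial C)$ and edge groups $G_m(\partial C)$. Let $o$ be the vertex of the Bass--Serre tree fixed by the central group. The pairs in (2) are the edges at $o$. The group of a vertex $u\notin St(v)$ fixes a subtree missing $o$, so $u$ determines an edge at $o$. The groups of adjacent vertices have a common fixed point. Therefore all vertices of a $v$-branch determine the same edge, and the group of each boundary vertex fixes that edge. Conversely, the union of the sets $gC$ with $g\in G_m(\partial C)$ is connected, because $C$ meets $s^kC$ for $s\in\partial C$. This proves (2). Part (3) follows from the formula for normalizers.
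\end{proof}

For $v\in\P_m(\La)$ and $g=s_1^{k_1}\cdots s_n^{k_n}$, let $\hgt_v(g)\in\Z/m$ be the sum of those $k_i$ for which the vertex $(s_1^{k_1}\cdots s_{i-1}^{k_{i-1}})s_i$ is $v$. This does not depend on the word. The syllable length of $g^{-1}g'$ is the number of $v$ with $\hgt_v(g)\ne\hgt_v(g')$.

Now let $\Ga$ be centerless of type II. Put $P_u=\{g: u\in g\Ga\}$ for $u\in\P_m(\Ga)$, and $F_\tau=\bigcap_{u\in\tau}P_u$ for a maximal clique $\tau$. When $m=\infty$, the sets $F_\tau$ are the maximal standard flats. If $u$ lies in a $v$-branch $B$, then $\hgt_v$ is constant on $P_u$, with a value $\hgt(B)$ that depends only on $B$. A \emph{tier} is the set of all $v$-branches of a given height, for some $v$. The group $\langle v\rangle$ preserves each stack at $v$ and shifts heights, and a stack has at most $|\Ga|$ members of each height.

\begin{lem}\label{building}
Let $|\Ga|<m<\infty$, and let $\mathcal B$ be the Davis realization of the right-angled building of $G_m(\Ga)$. The group of automorphisms of $\P_m(\Ga)$ that send tiers to tiers is naturally isomorphic to the group of cubical automorphisms of $\mathcal B$.
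\end{lem}

\begin{proof}
If $P_u$ and $P_{u'}$ are disjoint, then a shortest word joining them gives a vertex $v$ such that $u$ and $u'$ lie in $v$-branches of different heights. Cosets of standard subgroups have the Helly property. So the chambers are exactly the maximal sets of vertices that meet only one tier at each $v$.

Since $\Ga$ is centerless, the chamber $g\Ga$ meets a $v$-branch for every $v$, and so determines all the $\hgt_v(g)$. An automorphism that preserves tiers therefore permutes $G_m(\Ga)$. It preserves the spherical residues, which are obtained from a chamber by varying the heights at one of its cliques. So it acts on $\mathcal B$.

Conversely, the centers of the chambers of $\mathcal B$ have valence $|\Ga|$, and all other vertices have valence at least $m$. So a cubical automorphism preserves chambers, panels and parallelism of panels. The parallel classes of panels are the vertices of $\P_m(\Ga)$, and this gives the inverse map.
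\end{proof}

\subsection{Quasi-isometries}
A \emph{swap} of two members of a stack is a graph automorphism which exchanges them and fixes all other vertices. We quote the following from \cite[Sections 2.4, 2.5, 3.2 and 4.1, Lemmas 6.2, 6.3 and 6.9, Theorem 6.34]{Hua25}.

\begin{thm}[Huang]\label{input}
Let $\Ga$ be centerless of type II.
\begin{enumerate}
\item A self-quasi-isometry $q$ of $G(\Ga)$ induces an automorphism $q_*$ of $\P(\Ga)$. For each maximal clique $\tau$, the Hausdorff distance from $q(F_\tau)$ to $F_{q_*\tau}$ is bounded in terms of $\Ga$ and the constants of $q$.
\item $G(\Ga)$ has finite index in $G(\Ga_0)$ for a centerless graph $\Ga_0$ of type II which is \emph{prime}. There is an identification $\P(\Ga_0)=\P(\Ga)$ under which a chamber of the former lies in a chamber of the latter.
\item Suppose $\Ga$ is prime. Call two branches equivalent if they are equal or are exchanged by a swap of the form $q_*$. This is an equivalence relation. A class $Q$ of $v$-branches is $\langle v\rangle$-invariant, so it has the same number $n(Q)$ of members of each height. Every $q_*$ permutes the classes and preserves $n$.
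\end{enumerate}
\end{thm}

Part (3) is all that we need to know about prime graphs. Its last assertion holds because Huang's stretch factors $n(q_*Q)/n(Q)$ are integers for both $q$ and its quasi-inverse. The automorphism $q_*$ is determined by its action on maximal cliques, since distinct vertices have distinct stars.

Let $H$ be a finitely generated group quasi-isometric to $G=G(\Ga)$. It has a proper cobounded quasi-action $x\mapsto hx$ on $G$ by uniform quasi-isometries, and hence an action on $\P(\Ga)$.

\begin{lem}\label{finite}
\begin{enumerate}
\item For given $k$ and $N$, the $k$-tuples of maximal cliques whose flats meet a common $N$-ball lie in finitely many $H$-orbits.
\item If $F=\bigcap_{i=1}^kF_{\tau_i}$ is nonempty, then $\bigcap H_{\tau_i}$ coarsely preserves $F$ and is cobounded on it. It is undistorted in $H$, and virtually free abelian of rank $|\bigcap\tau_i|$.
\item $H_v$ is finitely generated, and has finitely many orbits of maximal cliques containing $v$.
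\item For a $v$-branch $B$ and $x\in G$, the difference $\hgt(hB)-\hgt_v(hx)$ is bounded as $h$ ranges over $H_v$.
\end{enumerate}
\end{lem}

\begin{proof}
A bounded set meets only finitely many maximal flats, which gives (1). For $y\in F$ choose $h_y$ with $h_yy$ near $1$. The tuple $(h_y\tau_i)_i$ takes finitely many values. If it is the same for $y$ and $y'$, then $h_{y'}^{-1}h_y$ lies in $\bigcap H_{\tau_i}$ and moves $y$ near $y'$. So (2) follows from the Milnor--\v Svarc lemma and the rigidity of $\Z^n$. The same argument for $P_v=\bigcup_{\tau\ni v}F_\tau$ gives (3). For (4), let $\tau$ meet $B$. Then $hx$ stays at bounded distance from $F_{h\tau}$, on which the $1$-Lipschitz function $\hgt_v$ equals $\hgt(hB)$.
\end{proof}

\section{Shuffling and rotating branches}\label{sec:comb}

In this section $\Ga$ is centerless of type II. We first show that two colourings of the branches with the same local counts differ by an automorphism. We then find a strict fundamental domain for a group generated by twist-like elements.

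Fix a maximal clique $\sigma$ of the base chamber $\Ga\subset\P_m(\Ga)$. A branch is \emph{inward} if it meets $\sigma$, and \emph{outward} otherwise. Each $v\notin\sigma$ has exactly one inward branch, and its height is $0$. A vertex of $\sigma$ has none. Note that $\sigma\not\subset\partial B$ for every branch $B$, by maximality.

\subsection{Shuffling}

\begin{lem}\label{depth}
Every vertex $u$ lies in only finitely many outward branches.
\end{lem}

\begin{proof}
Join $\Ga$ to a chamber containing $u$ by a finite sequence of chambers in which consecutive terms share the star of a vertex, and hence a maximal clique. If $v$ lies in none of them, then none of these cliques lies in $St(v)$. By Lemma \ref{branches}(1), the whole sequence then meets only the inward $v$-branch.
\end{proof}

The \emph{level} of an outward branch is the number of outward branches containing it.

\begin{lem}\label{swap}
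Let $a$ be a swap of $v$-branches $B$ and $B'$, with $B'$ outward. Let $E$ be an outward branch contained in neither $B$ nor $B'$. Then $aE=E$, or else $B$ is inward and $E\supset B'$.

In particular, if $B$ is also outward, then $B$ and $B'$ have the same level $k$, and $a$ preserves every other outward branch of level at most $k$.
\end{lem}

\begin{proof}
Being connected, $E$ contains a vertex outside $B\cup B'$. So $aE=E$ unless the center of $E$ lies in some $D\in\{B,B'\}$. In that case Lemma \ref{nest}(1) gives $v\in E$, and by Lemma \ref{nest}(3), $E$ contains the complement of $D\cup\partial D$. As $E$ is outward, $\sigma$ meets $D$. So $D=B$ is inward and $B'\subset E$. For the last assertion, note that $a$ then fixes $\sigma$, and that a branch properly contained in $B$ or $B'$ has level greater than $k$.
\end{proof}

\begin{lem}\label{shuffle}
Let $\A$ be a closed subgroup of $\aut(\P_m(\Ga))$. Suppose that each stack is partitioned into classes, that $\A$ permutes the classes, and that any two members of a class are exchanged by a swap in $\A$. Let $c,c'$ be colourings of the outward branches. Suppose that for each class $Q$ and each $\alpha\in\A$ fixing $\sigma$ pointwise, $c$ and $c'\circ\alpha$ differ on the outward members of $Q$ by a finitely supported permutation. Then $c'\circ\beta=c$ for some $\beta\in\A$ fixing $\sigma$ pointwise.
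\end{lem}

\begin{proof}
Suppose $\beta_{k-1}$ has the required property on the branches of level less than $k$. Enumerate the classes whose outward members have level $k$. For each in turn, precompose with a finite product of swaps of its outward members that corrects the colours on it. By Lemma \ref{swap}, these swaps preserve all other outward branches of level at most $k$.

A vertex lies in outward members of only finitely many of these classes, and the swaps do not change that finite set of classes. So the products and their inverses converge pointwise, and we obtain $\beta_k\in\A$. Stage $k$ does not move a vertex lying in fewer than $k$ outward branches, and this number is invariant. So the $\beta_k$ and their inverses also converge.
\end{proof}

\subsection{Rotations}
Now let $\P=\P(\Ga)$. Suppose that a group $H$ acts on $\P$, and has infinite cyclic subgroups $Z_v$, $v\in\P$, with the following properties.
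\begin{itemize}
\item[(Z1)] $hZ_vh^{-1}=Z_{hv}$ for $h\in H$, and $Z_v$ commutes with $Z_w$ if $v,w$ are adjacent.
\item[(Z2)] $Z_v$ fixes $St(v)$ pointwise and acts freely on the set of $v$-branches.
\end{itemize}
Let $R$ be the normal subgroup generated by all the $Z_v$. For each $v$, choose one branch in every $Z_v$-orbit of $v$-branches and call it \emph{good}, in such a way that inward branches are good. The other branches are \emph{bad}. Let $Y\supset\sigma$ be the set of vertices that lie in no bad branch. A choice of generators of the $Z_v$ gives a homomorphism $G(Y)\to R$.

\begin{prop}\label{rotation}
Every clique of $\P$ has an $R$-translate in $Y$, and every $R$-orbit of vertices meets $Y$ exactly once. The map $G(Y)\to R$ is an isomorphism, and it identifies $\P(Y)$ with $\P$. In particular $Y\cong\P/R$.
\end{prop}

\begin{proof}
\emph{Step 1: every clique $\tau$ has a $G(Y)$-translate in $Y$.}
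Let $O(\tau)$ be the finite set of outward branches meeting $\tau$, and let $b_k$ be the number of its bad members of level $k$. Choose $\tau$ in its orbit so that $(|O(\tau)|,b_1,b_2,\dots)$ is lexicographically least. This is possible because $b_k=0$ for $k>|O(\tau)|$. Suppose $\tau\not\subset Y$. Let $B'$ be a bad member of $O(\tau)$ of least level $k$, and let $v$ be its center.

We claim that $v\in Y$. Let $E$ be an outward branch containing $v$. Its center is not in $B'$, since otherwise $\sigma\subset\partial B'$ by Lemma \ref{nest}(3). So $B'\subsetneq E$ by Lemma \ref{nest}(1), and $E$ is not bad.

Choose $z\in Z_v$ such that $B=zB'$ is good. Let $a$ be the swap equal to $z$ on $B'$ and to $z^{-1}$ on $B$. As $\tau\subset B'\cup\partial B'$, we have $z\tau=a\tau$. If $B$ is outward, then by Lemma \ref{swap} passing to $z\tau$ lowers $b_k$ and leaves the earlier entries unchanged. If $B$ is inward, send $E\in O(z\tau)$ to $aE$ if $E\subset B$, and to $E$ otherwise. By Lemma \ref{swap} this is an injection into $O(\tau)\setminus\{B'\}$. Both cases contradict minimality.

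\emph{Step 2: ping-pong.} Let $1\neq g\in G(Y)$, and let $U\subset\P$ be nonempty. Suppose that for each terminal vertex $t$ of $g$, the set $U$ lies in a $t$-branch meeting $Y$. We claim that for each initial vertex $v$ of $g$, the set $gU$ lies in a $v$-branch disjoint from $Y$.

We induct on syllable length. Write $g$ as a reduced product $zag'$, where $1\neq z\in Z_v$, $a\in G(lk(v)\cap Y)$, and $g'$ has no initial vertex in $St(v)$. Then $g'U$ lies in a $v$-branch $B$ meeting $Y$. Indeed, if $g'=1$, then $v$ is terminal. Otherwise let $w$ be initial for $g'$. By induction $g'U$ lies in a $w$-branch not containing $v$, and by Lemma \ref{nest}(1) this lies in the $v$-branch containing $w$.

So $B$ is good and $zB$ is bad. Write $a=a_1a_2$, where $a_2\in G(\partial B\cap Y)$ and $a_1$ has no terminal vertex in $\partial B$. For $w\in\partial B$, the group $Z_w$ fixes $v$ and a vertex of $B$. Hence $a_2B=B$ and $gU\subset a_1zB$. If $a_1=1$ we are done. Otherwise, by Lemma \ref{nest}(2), $zB$ and $B$ lie in the same $t$-branch for each terminal vertex $t$ of $a_1$. By induction $a_1zB$ is disjoint from $Y$. This proves the claim.

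\emph{Step 3.} By Step 1 and (Z1), the map $G(Y)\to R$ is onto. Suppose $u$ and $gu$ both lie in $Y$. Remove terminal syllables in $St(u)$ from $g$, and apply Step 2 with $U=\{u\}$. We obtain $g\in G(St(u)\cap Y)$, so $gu=u$. Together with Step 1, this identifies $\P$ with $\P(Y)$. As $\P$ is centerless, so is $Y$. Hence the vertex stabilizers in $G(Y)$ have trivial intersection, and $G(Y)\to R$ is injective.
\end{proof}

\section{The hyperbolic quotient}\label{sec:quotient}

The goal of this section is Theorem \ref{structure}. By Theorem \ref{input}(2) we may assume that $\Ga$ is prime, centerless and of type II. Let $H$ be a finitely generated group quasi-isometric to $G=G(\Ga)$, and put $\P=\P(\Ga)$.

\subsection{Twists in $H$}

\begin{prop}\label{twists}
There are an integer $m>|\Ga|$ and subgroups $Z_v=\langle\gamma_v\rangle\le H$ satisfying (Z1) and (Z2), such that $Z_v$ preserves each class $Q$ of $v$-branches and has $m\,n(Q)$ orbits on it.
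\end{prop}

\begin{proof}
Let $\Delta_v=\{w: St(v)\subset St(w)\}$. For any $x\in P_v$, this is the intersection of the maximal cliques $\tau\ni v$ with $x\in F_\tau$. If $v\ne w\in\Delta_v$, then $\Delta_w\subset\Delta_v\setminus\{v\}$. We will use the following observation.
\begin{itemize}
\item[$(*)$] Let $u\notin\Delta_w$. If $h$ fixes $St(w)$ pointwise and $y$ is within distance $N$ of $P_w$, then $|\hgt_u(hy)-\hgt_u(y)|$ is bounded in terms of $N$.
\end{itemize}
Indeed, $y$ is near a flat $F_\tau$ with $w\in\tau$ and $u\notin\tau$. This flat is coarsely preserved by $h$, and $\hgt_u$ is constant on it.

By induction on $|\Delta_v|$, we construct an equivariant family of cyclic groups $Z_v$ such that $Z_v$ fixes $St(v)$ pointwise and $\hgt_v$ is unbounded on its orbits in $G$. Fix $x\in P_v$. Let $\tau_1,\dots,\tau_k$ be the maximal cliques containing $v$ whose flats contain $x$, and put $F=\bigcap F_{\tau_i}$. Let $A\le H_v$ be a free abelian subgroup of finite index in $\bigcap H_{\tau_i}$. It has rank $|\Delta_v|$ by Lemma \ref{finite}.

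Every flat $F_\tau$ with $v\in\tau$ contains a parallel copy of $F$. So the flats in its $A$-orbit all meet one ball, and this orbit is finite. It follows that $H_v$ commensurates $A$. Conjugation gives $\mu\colon H_v\to GL(A\otimes\Q)$. The image is bounded, since it preserves the norm given by stable word length in $H$.

For $w\in\Delta_v\setminus\{v\}$, the element $\gamma_w$ fixes $St(v)$ pointwise, so it has a nontrivial power $a_w\in A$. The $a_w$ are linearly independent. To see this, suppose $\prod a_w^{k_w}=1$, and choose $u$ with $k_u\ne0$ and $St(u)$ minimal. Applying $(*)$ to powers of the other factors shows that $\hgt_u(a_u^{jk_u}x)$ is bounded in $j$, contrary to the inductive hypothesis.

So the $a_w$ span a hyperplane $U\subset A\otimes\Q$, and $H_v$ permutes their lines. Hence $\mu(H_v)$ is virtually unipotent. Being bounded, it is finite. The kernel of $\mu$ is finitely generated, so it centralizes a finite index subgroup of $A$. It also has finitely many orbits of maximal cliques containing $v$, and each of these cliques has a finite $A$-orbit. Therefore some finite index subgroup $A'\le A$ is centralized by $\ker\mu$ and fixes $St(v)$ pointwise. After intersecting its finitely many conjugates, we may assume that $A'$ is normal in $H_v$.

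By Maschke's theorem, some $\gamma_v\in A'\setminus U$ spans an invariant line. Then $Z_v$ is normal in $H_v$, and we transport it along the $H$-orbit of $v$. The elements $\gamma_v$ and $a_w$ generate a group that is cobounded on $F$, and $\hgt_v$ is unbounded on $F$. By $(*)$ with $u=v$, it is unbounded on $Z_vx$. This completes the induction.

By Lemma \ref{finite}(4), the action of $Z_v$ on $v$-branches is free. If $w$ is adjacent to $v$, then $Z_w$ normalizes $Z_v$. Also $Z_v$ preserves each stack at $v$, and a stack contains at most $|\Ga|$ classes. After raising all the $\gamma_v$ to a fixed power, (Z1) holds and $Z_v$ preserves each class at $v$.

Let $\nu(t)$ be the number of $j$ with $|\hgt_v(\gamma_v^jx)|\le t$. It grows at least linearly. A class $Q$ at $v$ has $(2t+1)n(Q)$ members with height in $[-t,t]$. By Lemma \ref{finite}(4), each $Z_v$-orbit contributes between $\nu(t-c)$ and $\nu(t+c)$ of them, for a constant $c$ depending on the orbit. So the number $r(Q)$ of orbits is finite, and $r(Q)/n(Q)=\lim 2t/\nu(t)$. This positive rational number depends only on $v$. By Theorem \ref{input}(3), it depends only on the $H$-orbit of $v$. There are finitely many such orbits. Passing to suitable powers makes all these numbers equal to one large integer $m$.
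\end{proof}

\subsection{The quotient by the twists}
Put $R=\langle Z_v: v\in\P\rangle$, $K=H/R$, $W=G_m(\Ga)$ and $\P_m=\P_m(\Ga)$. Let $\Sigma$ be the set of maximal cliques of $\P_m$. For $\tau,\tau'\in\Sigma$, let $d(\tau,\tau')$ be the number of branches meeting exactly one of them. This is finite by Lemma \ref{depth}, and invariant under $\aut(\P_m)$. Every $v\notin\tau\cup\tau'$ for which $\hgt_v$ differs on $F_\tau$ and $F_{\tau'}$ contributes to it. So $(\Sigma,d)$ is a proper metric space, and the orbit map $W\to\Sigma$ is a quasi-isometry.

\begin{prop}\label{quotient}
We have $\P/R\cong\P_m$ and $R\cong G(\P_m)$. The resulting action of $K$ on $\Sigma$ is proper and has finitely many orbits. In particular, $K$ is quasi-isometric to $W$.
\end{prop}

\begin{proof}
Apply Proposition \ref{rotation} to $H$, obtaining $Y$. Apply it also to $G$ and the subgroups $\langle v^m\rangle$, calling a branch good if its height is in $[0,m-1]$. This gives a subgraph isomorphic to $\P/\langle\!\langle v^m\rangle\!\rangle=\P_m$.

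In both cases a class $Q$ has $m\,n(Q)$ good members, including its inward member if there is one. Apply Lemma \ref{shuffle} to the two colourings by ``good'' and ``bad'', with $\A$ the group of automorphisms that permute the classes and preserve $n$. It gives $Y\cong\P_m$.

The maximal cliques of $\P/R$ are the $R$-orbits of maximal cliques $\tau$ of $\P$. The stabilizer of such an orbit in $K$ is $H_\tau/R_\tau$. It is finite, because $H_\tau$ is virtually $\Z^{|\tau|}$ and $R_\tau\cong\Z^{|\tau|}$. There are finitely many orbits by Lemma \ref{finite}(1).
\end{proof}

\begin{prop}\label{standard}
Suppose $\Ga$ has no square. Then $K$ is hyperbolic and its quasiconvex subgroups are separable. For a suitable isomorphism $\P/R\cong\P_m$, a finite index subgroup of $K$ acts faithfully on $\P_m$ as a finite index subgroup of $W$.
\end{prop}

\begin{proof}
The group $W$ is hyperbolic \cite{Mei}, and hence so is $K$. Join two points of $\Sigma$ when $d\le N$, with $N$ so large that the resulting locally finite graph is connected. A branch $B$ of $\P_m$ partitions $\Sigma$ into the cliques that meet $B$ and the rest. Call the set of edges joining the two parts the frontier of $B$. An edge lies in at most $N$ frontiers. So $K_B$ and $W_B$ both act cofinitely on the frontier of $B$. As $W_B$ is parabolic, $K_B$ is quasiconvex.

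We thus have finitely many $K$-orbits of walls with quasiconvex stabilizers, and the number of walls separating $\sigma$ from $k\sigma$ tends to infinity with $k$. So $K$ acts properly and cocompactly on the dual $CAT(0)$ cube complex; see \cite{Sag} and \cite[Theorems 1.1 and 1.4]{HrW}. By Agol's theorem \cite{Ago} and \cite{HaW}, $K$ is virtually torsion-free and its quasiconvex subgroups are separable.

The stacks of $\P_m$ are finite. By separability of the groups $K_B$, there is a torsion-free normal subgroup $K_0$ of finite index in $K$ such that an element of $K_0$ that preserves a stack preserves each of its members.

Call two members of a stack of $\P_m$ equivalent if they are equal or are exchanged by a swap. A class of $v$-branches is $\langle v\rangle$-invariant, so heights are equidistributed on it. Choose a $K_0$-invariant colouring $\kappa$ of the branches by $\Z/m$ that is equidistributed on each class. This can be done by colouring one stack in each orbit. Put $c(B)=\kappa(B)-\kappa(B_0)$, where $B_0$ is the inward branch with the same center as $B$. If there is no such branch, put $c(B)=\kappa(B)$.

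Both $c$ and $\hgt$ are equidistributed on classes and vanish on inward branches. Lemma \ref{shuffle} gives $\beta\in\aut(\P_m)$ with $\hgt\circ\beta=c$. So $\beta K_0\beta^{-1}$ sends tiers to tiers. By Lemma \ref{building} and Proposition \ref{quotient}, it is a uniform lattice in $\aut(\mathcal B)$. Shepherd proved that when $\Ga$ has no square, every such lattice has a conjugate which intersects $W$ in a subgroup of finite index in both \cite[Corollary 1.9]{She}. By Lemma \ref{building}, the conjugating element acts on $\P_m$.
\end{proof}

\section{Untwisting}\label{sec:untwist}

In this section we prove the following.

\begin{thm}\label{sufficient}
If $\Ga$ is of type II, has no square, and every $L_v$ is chordal, then $G(\Ga)$ is quasi-isometrically rigid.
\end{thm}

\subsection{Reductions}
The maximal simplices of a chordal complex can be arranged as the vertices of a tree, so that those containing any given vertex span a subtree \cite{Gav}. We call this a \emph{clique tree}.

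\begin{lem}\label{center}
If $\Ga$ is of type II and not complete, and $v$ is adjacent to all other vertices, then $L_v$ is not chordal.
\end{lem}

\begin{proof}
Here $L_v$ is the flag complex of $\Ga\setminus\{v\}$. If it is chordal, then so is $\Ga$. Let $M,M'$ be adjacent in a clique tree of $\Ga$, and take $a\in M\setminus M'$ and $b\in M'\setminus M$. Then $M\cap M'$ separates $a$ from $b$, and it equals $lk(a)\cap lk(b)$. So $\Ga$ is not of type II.
\end{proof}

Free abelian groups are rigid, so we may assume that $\Ga$ is centerless. By Lemma \ref{branches}(2), a subset of a chamber containing $v$ lies in some $\partial C$ if and only if it lies in the boundary of a $v$-branch of $\P(\Ga)$. Hence, for $\Ga_0$ as in Theorem \ref{input}(2), each complex $L_v$ of $\Ga_0$ is a full subcomplex of one for $\Ga$. So we may also assume that $\Ga$ is prime.

We keep the notation of Section \ref{sec:quotient}, and identify $Y$ with $\P_m$ as in Proposition \ref{standard}. Let $W'$ be the kernel of $W\to(\Z/m)^{|\Ga|}$. We may replace $H$ by any finite index subgroup containing $R$, so we assume $K\le W'$. The action of $H_v$ on $Z_v$ by $\pm1$ factors through the quasiconvex subgroup $K_v$. By separability we may assume that it is trivial for every $v$. We then choose the generators so that $h\gamma_vh^{-1}=\gamma_{hv}$.

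\subsection{Vanishing of the obstruction}

\begin{prop}\label{phi}
For each $v\in\P$ there is a homomorphism $\phi_v\colon H_v\to\Q$ with $\phi_v(\gamma_v)=1$, which vanishes on $\gamma_w$ for all $w\in lk(v)$ and on $H_B$ for all $v$-branches $B$.
\end{prop}

\begin{proof}
We may assume $v\in Y$. We identify a chamber of $Y=\P_m$ containing $v$ with $\Ga$. The subgroup $R'=G(lk(v)\cap Y)$ contains $\gamma_w$ for all $w\in lk(v)$, and is normal in $H_v$. Since $R_v=Z_v\times R'$, the group $\tilde K=H_v/R'$ is a central extension of $K_v$ by $Z_v$. For a stack $\bar S$ of $Y$ at $v$, let $M_{\bar S}\le\tilde K$ be the preimage of $K_{\bar S}$.

\emph{Step 1: a homomorphism on each $M_{\bar S}$.} Apply Lemma \ref{branches} to $\P=\P(Y)$. The boundary of a stack $S$ of $\P$ at $v$ projects onto the boundary of a stack $\bar S$ of $Y$. The group $R'$ is transitive on the stacks lying over $\bar S$, and $R'_S$ preserves each member of $S$. Hence $H_S$ maps onto $M_{\bar S}$, and its action on $S$ factors through $M_{\bar S}$.

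The set $S$ is a free $Z_v$-set with finitely many orbits, say $r$, and the action of $M_{\bar S}$ commutes with $Z_v$. So $M_{\bar S}$ acts through the wreath product $\Z^r\rtimes\mathrm{Sym}(r)$. The average of the $r$ coordinates is a homomorphism $\phi_{\bar S}\colon M_{\bar S}\to\Q$, with $\phi_{\bar S}(\gamma_v)=1$. It does not depend on the choice of $S$ over $\bar S$, and the family $(\phi_{\bar S})$ is invariant under conjugation in $\tilde K$. If $B\in S$, then $H_B$ has finite orbits on $S$ by Lemma \ref{finite}(4). So $\phi_{\bar S}$ vanishes on the image of $H_B$.

\emph{Step 2: $\phi_{\bar S}=\phi_{\bar S'}$ on $M_{\bar S}\cap M_{\bar S'}$.} Choose $\bar B\in\bar S$ and $\bar B'\in\bar S'$, and let $B,B'$ be the $v$-branches of $\P$ containing them. The difference $\phi_{\bar S}-\phi_{\bar S'}$ descends to $K_{\bar S}\cap K_{\bar S'}$, and vanishes on the image $K'$ of $H_B\cap H_{B'}$. So it suffices to show that $K'$ has finite index in $K_{\bar S}\cap K_{\bar S'}$.

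First, $H_B\cap H_{B'}$ has finitely many orbits of cliques in $\partial B\cap\partial B'$. Indeed, this holds for the parabolic subgroup $G_B\cap G_{B'}$ of $G$, by Lemma \ref{branches}(2) for $\P=\P(\Ga)$. So there is an $N$ with the following property. For each such clique $\tau$ there are maximal cliques $\tau_0\supset\tau\cup\{v\}$, $\tau_1$ meeting $B$ and $\tau_2$ meeting $B'$, whose flats meet a common $N$-ball. By Lemma \ref{finite}(1), the tuples $(v,\tau,\tau_0,\tau_1,\tau_2)$ lie in finitely many $H$-orbits. An element carrying one of these tuples to another preserves $B$ and $B'$.

Next, since $K\le W'$, Lemma \ref{branches}(3) gives $K_{\bar S}\cap K_{\bar S'}=K\cap\Pi$, where $\Pi=W_{\bar B}\cap W_{\bar B'}$. Write $\Pi=gG_m(\Theta)g^{-1}$, and let $\tau$ be the $g$-translate of a maximal clique of $\Theta$. The stabilizer $\Pi_\tau$ is finite. The $(K\cap\Pi)$-orbit of $\tau$ consists of cliques in $\partial\bar B\cap\partial\bar B'\subset\partial B\cap\partial B'$, so it is a finite union of $K'$-orbits. Hence $K'$ has finite index in $K\cap\Pi$.

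\emph{Step 3: extension to $\tilde K$.} By Step 2 we have a conjugation invariant function $\phi$ on $\bigcup M_{\bar S}$. A clique tree of $L_v$ expresses $G_m(lk(v,\Ga))$ as a tree of groups with vertex groups $G_m(\Om)$, where $\Om$ runs over the maximal simplices of $L_v$. Since $K\le W'$, we have $K_v\le G_m(lk(v,\Ga))$. So $\tilde K$ acts on the Bass--Serre tree.

The group $G_m(\Om)$ is the product of $G_m(\Om^\circ)$ and a finite abelian group. As $K\le W'$, we get
\[K\cap gG_m(\Om)g^{-1}=K\cap gG_m(\Om^\circ)g^{-1}.\]
By Definition \ref{def:L}, each vertex stabilizer in $\tilde K$ therefore lies in some $M_{\bar S}$. Conversely, each $M_{\bar S}$ fixes a vertex, because each $\partial C$ is a simplex of $L_v$. So $\phi$ is a homomorphism on every vertex group of the quotient graph of groups, and takes equal values on elements identified across an edge. Sending the stable letters to $0$ extends it to a homomorphism $\tilde K\to\Q$. This agrees with $\phi$ on every $M_{\bar S}$.
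\end{proof}

\subsection{Splitting the extension}

\begin{proof}[Proof of Theorem \ref{sufficient}]
Choose the $\phi_v$ equivariantly. The reduction of $\phi_v$ modulo $\Z$ factors through the finitely generated group $K_v$, so it has finite image. By separability we may assume that every $\phi_v$ takes values in $\Z$.

As $\phi_v$ vanishes on stabilizers of $v$-branches, there is an integer valued function $t_v$ on the $v$-branches with $t_v(hB)=t_v(B)+\phi_v(h)$ for $h\in H_v$. Call its fibres \emph{layers}. We choose $t_v$ for one $v$ in each $H$-orbit and transport it, so that $H$ permutes the layers. Each layer at $v$ meets each $Z_v$-orbit exactly once.

Declare one layer at each $v$ to be good. For $v\notin\sigma$ take the layer containing the inward branch, and for $v\in\sigma$ take any layer. Let $Y'$ be the subgraph given by Proposition \ref{rotation} for this choice. Let $H'$ be the subgroup of $H$ preserving the family of good layers. It preserves $Y'$, so $H'\cap R=1$.

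We claim that $H=RH'$. Given $h\in H$, choose $r\in R$ with $\sigma'=rh\sigma\subset Y'$. For $v\notin\sigma'$, the good layer at $v$ is the one meeting $\sigma'$. So $rh$ sends good layers to good layers, except perhaps at the vertices of $\sigma$. For $v\in\sigma'$, the element $\gamma_v$ fixes $\sigma'$, shifts the layers at $v$ by one, and preserves the layers at the other vertices of $\sigma'$. Multiplying $r$ by powers of these elements therefore gives $rh\in H'$.

Thus $H=G(Y')\rtimes H'$, where $H'\cong K$ permutes the generators according to its action on $Y'\cong\P/R$. In other words,
\[H\cong G(\P_m)\rtimes K,\]
with $K\le W'$ acting in the standard way.

The same argument applies to the kernel $G_0$ of $G\to(\Z/m)^{|\Ga|}$. Here we take $\gamma_v=v^m$, and we let $\phi_v$ be the exponent sum of the label of $v$, divided by $m$. It gives $G_0\cong G(\P_m)\rtimes W'$. So $H$ is isomorphic to a finite index subgroup of $G$.
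\end{proof}

\section{Twisted groups}\label{sec:twisted}

We now prove the converse. In view of \cite[Theorem 1.3]{Hua18}, only graphs without squares need to be considered.

\begin{thm}\label{necessary}
Let $\Ga$ be of type II with no square. If some $L_v$ is not chordal, then there is a finitely generated torsion-free group which is quasi-isometric to $G(\Ga)$ but not commensurable with it.
\end{thm}

\subsection{A quasimorphism}
Put $A=G(lk(v))$. Given a normal subgroup $A_0$ of finite index in $A$, call the groups $A_0\cap gG(\partial C)g^{-1}$ \emph{peripheral}, where $g\in A$ and $C$ is a $v$-branch of $\Ga$.

\begin{lem}\label{quasimorphism}
There are such a subgroup $A_0$, a central extension $\tilde A$ of $A_0$ by an infinite cyclic group $\langle z\rangle$, and a homogeneous quasimorphism $\psi\colon\tilde A\to\R$ with $\psi(z)=1$, with the following properties.
\begin{enumerate}
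\item Every peripheral subgroup $E$ lifts isomorphically to a subgroup $\hat E\le\tilde A$ on which $\psi$ vanishes.
\item Let $\phi$ be a homomorphism from a finite index subgroup of $\tilde A$ to $\R$. If $\phi$ vanishes on all the $\hat E$ where defined, then it vanishes on the powers of $z$ where defined.
\end{enumerate}
\end{lem}

\begin{proof}
The lifts in (1) are unique, so they form a conjugation invariant family. By the transfer, it suffices in (2) to exclude homomorphisms $\phi\colon\tilde A\to\R$ with $\phi(z)=1$ that vanish on all the $\hat E$.

\emph{Case 1: the $1$-skeleton of $L_v$ has an induced cycle $\Om$ of length at least $4$.} Take a compact hyperbolic polygon with sides indexed cyclically by $\Om$. Let the angle between consecutive sides $s,t$ be $\pi/2$ if $s,t$ are adjacent in $\Ga$, and $\pi/3$ otherwise. This polygon exists because $\Ga$ has no square. Let $T$ be its reflection group. Define $\rho\colon A\to T$ by sending the vertices of $\Om$ to the reflections and the other vertices to $1$.

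Choose a closed orientable surface group $T_0$, normal and of finite index in $T$, and put $A_0=\rho^{-1}(T_0)$. Let $\tilde T_0$ be the preimage of $T_0$ in the universal cover of $PSL_2(\R)$. Let $\tilde A$ and $\psi$ be the pullbacks of $\tilde T_0$ and of the translation number. The group $N=\ker\rho$ lifts to the kernel $\hat N$ of $\tilde A\to\tilde T_0$. Each $\partial C$ meets $\Om$ in at most two consecutive vertices, so $\rho(G(\partial C))$ is finite. Hence the peripheral subgroups lie in $N$, and (1) holds.

The group $N$ is generated by the conjugates of three kinds of elements: the vertices outside $\Om$, the squares of vertices of $\Om$, and the elements $(st)^3$ with $s,t$ consecutive in $\Om$ but not adjacent in $\Ga$. All of these are peripheral, except for the powers of those vertices $s$ that lie in no $\partial C$.

For such an $s$ and an $A_0$-orbit $O$ of vertices $gs$ of $\P(lk(v))$, the function $\chi_O=\sum_{u\in O}\hgt_u$ is a homomorphism $A_0\to\Z$. It vanishes on conjugates of words not involving $s$. On $gs^kg^{-1}\in A_0$ it equals $k$ if $gs\in O$, and $0$ otherwise. After subtracting multiples of the finitely many $\chi_O$, a homomorphism $\phi$ as above vanishes on $\hat N$. It then descends to $\tilde T_0$. This is impossible, because a nontrivial power of $z$ is a product of commutators in $\tilde T_0$.

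\emph{Case 2: $L_v$ is not flag.} Let $\Om$ be a minimal non-simplex with $|\Om|\ge3$. By minimality, $\Om^\circ=\Om$. As $\Ga$ has no square, the complement graph of $\Om$ is then connected. Choose $a\in\Om$ such that the complement graph of $\Theta=\Om\setminus\{a\}$ is still connected. Then $\Theta^\circ=\Theta$, so $\Theta$ lies in some $\partial C$.

Choose a sequence $(t_i)_{i\in\Z}$ of some period $n$ that runs through all of $\Theta$, with consecutive terms distinct and non-adjacent. Let $s\in\Theta$ act on $\Z$, on the right, by exchanging $i-1$ and $i$ whenever $t_i=s$. Adjacent vertices have disjoint supports, so this is an action of $G(\Theta)$. It commutes with translation by $n$. Let $G(\Om)$ act on $\Z/n\times\Z/2$, with $\Theta$ acting on the first factor and $a$ exchanging the two points of the second. Let $A_0$ be the kernel of the action of $A$ obtained from the retraction $A\to G(\Om)$. We work in $G(\Om)$ and pull back by this retraction.

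For $x\in G(\Om)$ put $f(x)=0\cdot x'\in\Z$, where $x'\in G(\Theta)$ is obtained by deleting $a$. Then $f(kx)=f(k)+f(x)$ for $k\in A_0$. If $\Theta\not\subset\Om'\subset\Om$, then the values of $f$ on any coset of $G(\Om')$ differ by less than $n$.

The group $G(\Om)$ is an HNN extension of $G(\Theta)$ over $D=G(\Theta\cap lk(a))$, and $\Theta\not\subset lk(a)$. The vertices of the Bass--Serre tree are the cosets $V$ of $G(\Theta)$. Call $V$ even if its $a$-exponent sum is even. If $x\in V$, put $f_V(x)=f(x)$. Otherwise, let $f_V(x)$ be the minimum of $f$ on the coset of $D$ in $V$ that corresponds to the edge pointing towards $x$. Put $[j]=j$ if $|j|\ge2n$ and $[j]=0$ otherwise, and define
\[\psi_0(x,y)=\sum_{V\text{ even}}\,[f_V(y)-f_V(x)].\]
This is a finite sum, antisymmetric and $A_0$-invariant. In $\psi_0(x,y)+\psi_0(y,w)+\psi_0(w,x)$, the terms cancel at every $V$ except the center of the tripod, so the total is at most $6n$ in absolute value. Hence $k\mapsto\psi_0(g,kg)$ is a quasimorphism on $A_0$. Its homogenization $\psi_1$ does not depend on $g$.

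Let $\Om'\subsetneq\Om$ and $k\in A_0\cap gG(\Om')g^{-1}$. If $\Om'=\Theta$, then $\psi_1(k)$ equals $f(k)$ or $0$, according as $gG(\Theta)$ is even or odd. Otherwise $\Theta\not\subset\Om'$. A path from $g$ to $kg$ in $gG(\Om')$ visits all the relevant cosets of $D$, so $|f_V(kg)-f_V(g)|<2n$ for every $V$, and $\psi_1(k)=0$. No $\partial C$ contains $\Om$, so $\psi_1$ restricts to an integer valued homomorphism on each peripheral subgroup. Thus (1) holds for $\tilde A=\langle z\rangle\times A_0$ and $\psi(z^j,k)=j-\psi_1(k)$.

If (2) fails, then some homomorphism $A_0\to\R$ agrees with $\psi_1$ on all peripheral subgroups. Choose $j>0$ with $w=(t_1\cdots t_n)^j\in A_0$. Both $w$ and $awa^{-1}$ are peripheral, with $\psi_1(w)=nj$ and $\psi_1(awa^{-1})=0$. But $awa^{-1}w^{-1}$ is a product of conjugates of the commutators $[a,t_i]\in A_0$. Each of these conjugates is trivial or peripheral, because $\{a,t_i\}$ is a simplex, and $\psi_1$ vanishes on it. This is a contradiction.
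\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{necessary}]
Write $\bar x$ for the image of $x\in\tilde A$ in $A_0$. The map
\[\theta\colon\tilde A\to\langle v\rangle\times A_0,\qquad\theta(x)=(v^{\lfloor\psi(x)\rfloor},\bar x)\]
is a bijection with $\theta(zx)=v\theta(x)$. It is bi-Lipschitz because $\psi$ is a quasimorphism. For $e\in\hat E$, the distance from $\theta(xe)$ to $\theta(x)\bar e$ is uniformly bounded.

Suppose first that $\Ga$ is not centerless. By Lemma \ref{center} we may take $v$ adjacent to all other vertices. Then $\tilde A$ is quasi-isometric to $G=G(\Ga)$. The center of a finite index subgroup of $G$ lies in the free abelian direct factor of $G$. So a commensuration would give a homomorphism contradicting Lemma \ref{quasimorphism}(2).

Now let $\Ga$ be centerless, and let $G_0$ be the preimage of $A_0$ under the retraction $G\to A$. It acts cofinitely on the Bass--Serre tree from the proof of Lemma \ref{branches}, and transitively on the $G$-orbit of $o$. In the quotient graph of groups, the vertex group at $o$ is $\langle v\rangle\times A_0$, and the edge groups $E_i$ at this vertex are peripheral. Replace this vertex group by $\tilde A$, and attach $E_i$ along $\hat E_i$. Let $H$ be the fundamental group of the new graph of groups. It is finitely generated and torsion-free.

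For each $i$, choose a $\langle z\rangle$-invariant set of representatives $x$ for $\tilde A/\hat E_i$ that contains $1$. Then $x\hat E_i\mapsto\theta(x)E_i$ is a bijection onto $(\langle v\rangle\times A_0)/E_i$. We match the two trees of spaces by induction on the distance from $o$. On each copy of $\tilde A$ use a translate of $\theta$, and on every other vertex space use a translate of the identity. Choose the translate so that it matches the base points of the edge space through which we arrive. The maps on adjacent vertex spaces then agree on their common edge space up to a uniformly bounded error. So the resulting map and its inverse are coarsely Lipschitz. We obtain a quasi-isometry $q\colon H\to G_0$, and hence an action of $H$ on $\P(\Ga)$.

A maximal clique $\tau$ contains $v$ exactly when $F_\tau$ lies in a bounded neighbourhood of $P_v$. Otherwise $F_\tau$ lies beyond the edge at $o$ that corresponds to the $v$-branch meeting $\tau$. So $\tilde A$ fixes $v$, and it acts on the $v$-branches as it acts on the edges at $o$. In particular each $\hat E$ preserves a $v$-branch, and no nontrivial power of $z$ does. As $z$ is central in $\tilde A$, it moves the points of $P_v$ a bounded distance, and so preserves every maximal clique containing $v$. Hence a nontrivial power of $z$ fixes $St(v)$ pointwise, and preserves each stack at $v$.

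Suppose $\iota$ is an isomorphism from a finite index subgroup $H'\le H$ onto a finite index subgroup of $G$. Composing a quasi-inverse of $q$ with $\iota$ gives a self-quasi-isometry of $G$. By Theorem \ref{input}(1), it conjugates the action of $H'$ on $\P(\Ga)$ to that of $\iota(H')$. So $\iota(H'\cap\tilde A)$ fixes a vertex $v'$. Let $\phi$ be the exponent sum of the label of $v'$, pulled back to $H'\cap\tilde A$. By Lemma \ref{branches}, $\phi$ vanishes on stabilizers of branches at $v$. It is nonzero on an element which preserves a stack at $v$ and moves its members. This contradicts Lemma \ref{quasimorphism}(2).
\end{proof}

\section{Dimension two}\label{sec:dim2}

\begin{proof}[Proof of Theorem \ref{dim2}]
By \cite[Theorem 1.3]{Hua18} we may assume that $\Ga$ has no $4$-cycle. Then two distinct vertices have at most one common neighbour. So a $2$-connected $\Ga$ is of type II, and Theorem \ref{main} applies to it.

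\emph{Trees.} Trees of diameter at most $2$ define $\Z$, $\Z^2$ and $F_n\times\Z$. These groups are rigid; for the last, see \cite{MSW,Why}. The groups of the other trees are all quasi-isometric \cite{BN}, and they form infinitely many commensurability classes \cite{CKZ}.

\emph{Connected graphs with a cycle and a cut vertex.} Some cut vertex $s$ lies on a cycle. Write $\Ga=\Ga^1\cup_s\Ga^2$, and choose a neighbour $u_i\in\Ga^i$ of $s$ for $i=1,2$. Map $u_1$ and $u_2$ to $1\in\Z/3$, and all other vertices to $0$. By Bass--Serre theory, the kernel is the RAAG of the following graph. For each $i$, glue three copies of $\Ga^i$ along the star of $u_i$; identify the two results at $s$; and attach two leaves to $s$. This graph again has girth at least $5$.

Let $\La_k$ be the graph obtained by attaching $k\ge2$ leaves instead of two. The free groups $F_k$ are bi-Lipschitz equivalent \cite{Pap}. Substituting such an equivalence into normal forms shows that the groups $G(\La_k)$ are all quasi-isometric. We show that they form infinitely many commensurability classes.

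Let $\La$ be connected of girth at least $5$, and let $\P'\subset\P(\La)$ be spanned by the translates of the vertices of degree at least $2$. The nontrivial powers of these translates are exactly the nontrivial elements with non-abelian centralizer. So commensurations induce isomorphisms between the graphs $\P'$. The splitting of $G(\La)$ along cut vertices shows that the $2$-connected blocks of $\P'$ are the translates of the graphs $\P(\La')$, where $\La'$ is a $2$-connected block of $\La$; compare \cite{Mar}.

Let $x\in\La$ have degree at least $2$. The free group $G(\La)_x/\langle x\rangle$ has rank $\deg x$, and acts on the set of these blocks containing $x$. There is one orbit for each $\La'\ni x$, with stabilizer free of rank $\deg_{\La'}x$. So
\[r(x)=\frac{\sum_{\La'\ni x}(\deg_{\La'}x-1)}{\deg x-1}\]
is a ratio of Euler characteristics which does not change on passing to a finite index subgroup. The finite set of values of $r$ is therefore a commensurability invariant. In $\La_k$ the number $r(s)$ is positive and tends to $0$. Hence $G(\Ga)$ is not rigid.

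\emph{Disconnected graphs.} By \cite{PW}, the quasi-isometry type of $G(\Ga)$ depends only on the set of quasi-isometry types of its one-ended free factors. The first two $\ell^2$-Betti numbers of $G(\Ga)$ are $b_0(\Ga)-1$ and $b_1(\Ga)$ \cite{DL}. If $\Ga$ has a cycle, then adding an isolated vertex changes their ratio, so $G(\Ga)$ is not rigid. If $\Ga$ is a forest with a component of diameter at least $3$, replace that component by another such tree whose group is commensurable with none of the free factors. By the Kurosh subgroup theorem, this changes the commensurability class.

Finally, suppose all components are trees of diameter at most $2$, and let $H$ be quasi-isometric to $G(\Ga)$. By \cite{Dun,PW} and the case of trees, $H$ is a finite graph of groups with finite edge groups, whose vertex groups are finite, virtually $\Z^2$ or virtually $F_n\times\Z$. So $H$ is virtually a free product of copies of $\Z$, $\Z^2$ and groups $F_n\times\Z$.

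We finish as in \cite{BJN}. Put $A=\Z^2$ and $B=F_2\times\Z$. Each has a subgroup of every finite index isomorphic to itself. The groups $F_n\times\Z$ and $B$ have isomorphic subgroups of the same index $n-1$. So by \cite{JS}, both $H$ and $G(\Ga)$ are commensurable with groups of the form $A^{*a}*B^{*b}*F_c$, with $k=a+b+c\ge2$. Whether $a$ and $b$ vanish is a quasi-isometry invariant \cite{PW}.

Suppose $a,b>0$. A map to $\Z/2j$ that is onto on a central cyclic direct factor of each free factor has kernel $A^{*a}*B^{*b}*F_{c'}$, where $a+b+c'-1=2j(k-1)$. For large $j$, this group is also a subgroup of index $j(k-1)$ in $A*B*\Z$. To see this, let $\Z$ act transitively on $j(k-1)$ points, and let $A$ and $B$ act through their cyclic direct factors with $a$ and $b$ orbits. If only one of $a,b$ is positive, the same argument applies with $A*\Z$ or $B*\Z$. If both vanish, the groups are free. So $H$ is commensurable with $G(\Ga)$.
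\end{proof}

\begin{thebibliography}{99}

\bibitem{Ago} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013).

\bibitem{AM} Y. Antol\'in and A. Minasyan, \emph{Tits alternatives for graph products}, J. Reine Angew. Math. 704 (2015).

\bibitem{BJN} J. Behrstock, T. Januszkiewicz and W. Neumann, \emph{Commensurability and QI classification of free products of finitely generated abelian groups}, Proc. Amer. Math. Soc. 137 (2009).

\bibitem{BN} J. Behrstock and W. Neumann, \emph{Quasi-isometric classification of graph manifold groups}, Duke Math. J. 141 (2008).

\bibitem{BKS} M. Bestvina, B. Kleiner and M. Sageev, \emph{The asymptotic geometry of right-angled Artin groups, I}, Geom. Topol. 12 (2008).

\bibitem{CKZ} M. Casals-Ruiz, I. Kazachkov and A. Zakharov, \emph{On commensurability of right-angled Artin groups I: RAAGs defined by trees of diameter 4}, Rev. Mat. Iberoam. 35 (2019).

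\bibitem{CMM} M. Clay, J. Mangahas and D. Margalit, \emph{Right-angled Artin groups as normal subgroups of mapping class groups}, Compos. Math. 157 (2021).

\bibitem{DHS} F. Dahmani, M. Hagen and A. Sisto, \emph{Dehn filling Dehn twists}, Proc. Roy. Soc. Edinburgh Sect. A 151 (2021).

\bibitem{DL} M. Davis and I. Leary, \emph{The $\ell^2$-cohomology of Artin groups}, J. London Math. Soc. 68 (2003).

\bibitem{Dun} M. Dunwoody, \emph{The accessibility of finitely presented groups}, Invent. Math. 81 (1985).

\bibitem{Gav} F. Gavril, \emph{The intersection graphs of subtrees in trees are exactly the chordal graphs}, J. Combin. Theory Ser. B 16 (1974).

\bibitem{Gen} A. Genevois, \emph{Cubical-like geometry of quasi-median graphs and applications to geometric group theory}, arXiv:1712.01618.

\bibitem{Ger} S. Gersten, \emph{Bounded cocycles and combings of groups}, Internat. J. Algebra Comput. 2 (1992).

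\bibitem{Hag} F. Haglund, \emph{Commensurability and separability of quasiconvex subgroups}, Algebr. Geom. Topol. 6 (2006).

\bibitem{HaW} F. Haglund and D. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008).

\bibitem{HrW} G. C. Hruska and D. Wise, \emph{Finiteness properties of cubulated groups}, Compos. Math. 150 (2014); arXiv:1209.1074.

\bibitem{Hua17} J. Huang, \emph{Quasi-isometric classification of right-angled Artin groups I: the finite out case}, Geom. Topol. 21 (2017).

\bibitem{Hua18} J. Huang, \emph{Commensurability of groups quasi-isometric to RAAGs}, Invent. Math. 213 (2018); arXiv:1603.08586.

\bibitem{Hua25} J. Huang, \emph{Quasi-isometric classification of right-angled Artin groups II: several infinite out cases}, Groups Geom. Dyn. (2025); arXiv:1603.02372.

\bibitem{HK} J. Huang and B. Kleiner, \emph{Groups quasi-isometric to right-angled Artin groups}, Duke Math. J. 167 (2018).

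\bibitem{HO} M. Hull and D. Osin, \emph{Induced quasicocycles on groups with hyperbolically embedded subgroups}, Algebr. Geom. Topol. 13 (2013).

\bibitem{JS} T. Januszkiewicz and J. \'Swi\k{a}tkowski, \emph{Commensurability of graph products}, Algebr. Geom. Topol. 1 (2001).

\bibitem{KK} S. Kim and T. Koberda, \emph{Embedability between right-angled Artin groups}, Geom. Topol. 17 (2013).

\bibitem{LM} I. Leary and A. Minasyan, \emph{Commensurating HNN extensions: nonpositive curvature and biautomaticity}, Geom. Topol. 25 (2021).

\bibitem{Mar} A. Margolis, \emph{Quasi-isometry classification of right-angled Artin groups that split over cyclic subgroups}, Groups Geom. Dyn. 14 (2020).

\bibitem{Mei} J. Meier, \emph{When is the graph product of hyperbolic groups hyperbolic?}, Geom. Dedicata 61 (1996).

\bibitem{MSW} L. Mosher, M. Sageev and K. Whyte, \emph{Quasi-actions on trees I. Bounded valence}, Ann. of Math. 158 (2003).

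\bibitem{Pap} P. Papasoglu, \emph{Homogeneous trees are bi-Lipschitz equivalent}, Geom. Dedicata 54 (1995).

\bibitem{PW} P. Papasoglu and K. Whyte, \emph{Quasi-isometries between groups with infinitely many ends}, Comment. Math. Helv. 77 (2002).

\bibitem{Sag} M. Sageev, \emph{Codimension-1 subgroups and splittings of groups}, J. Algebra 189 (1997).

\bibitem{She} S. Shepherd, \emph{Commensurability of lattices in right-angled buildings}, Adv. Math. 441 (2024); arXiv:2203.01210.

\bibitem{Why} K. Whyte, \emph{The large scale geometry of the higher Baumslag--Solitar groups}, Geom. Funct. Anal. 11 (2001).

\end{thebibliography}

\end{document}
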